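\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\jj}{\boldsymbol{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dK}{\delta_{\rm K}}
\newcommand{\Lap}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Distribution of spanning tree parameters\\ in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
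\maketitle

\begin{abstract}
Consider the random spanning tree of an arbitrary connected weighted graph on $n$ vertices. We show that the number of copies of any fixed pattern with prescribed degrees is within Kolmogorov distance $(\log n)^{O(1)}/\sigma$ of a normal law, where $\sigma$ is its standard deviation. For regular graphs of growing degree, we prove a central limit theorem for all additive parameters that are stable under the deletion of an edge, and the limiting variance is the same as for a uniform labelled tree. The number of leaves is asymptotically normal in all connected regular graphs of degree at least three. The proofs rest on a contraction lemma for zero-free functions, which also applies to nonlinear statistics of all strongly Rayleigh measures.
\end{abstract}

\section{Introduction}

A parameter of a uniform random labelled tree that adds up many local contributions is usually asymptotically normal. This goes back to R\'enyi~\cite{Renyi} for the number of leaves. It was proved by Pittel~\cite{Pittel} for the independence number, by Chyzak, Drmota, Klausner and Kok~\cite{CDKK} for pattern counts, and by Janson~\cite{Janson} for a wide class of additive functionals. Isaev, Southwell and Zhukovskii~\cite{ISZ} gave a general criterion: it is enough that the parameter has large variance and responds in a controlled way to local changes of the tree.

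A uniform labelled tree is a uniform spanning tree of $K_n$. All of these proofs use special features of $K_n$, such as exact enumeration, the link with branching processes, or the product form taken by the Aldous--Broder algorithm. For other graphs, the first-order theory is well developed. Pemantle and Peres~\cite{PP} proved that Lipschitz parameters are concentrated in every graph. The local limit was found by Hladk\'y, Nachmias and Tran~\cite{HNT} for dense graphs and by Nachmias and Peres~\cite{NP} for regular graphs of growing degree. For growing minimum degree, M\'esz\'aros and Peled~\cite{MP} recently coupled the tree with a product measure up to $o(n)$ edges.

Much less is known about fluctuations. The edges of the tree form a determinantal process~\cite{BP}, so linear functions of the edge indicators are covered by Soshnikov's central limit theorem (CLT)~\cite{Sosh}. For nonlinear functions, the results we know require an ambient Euclidean space in which correlations decay; see Kassel and Wu~\cite{KW} for patterns on periodic graphs, and~\cite{BYY} for determinantal processes with fast decaying kernels. We are not aware of an earlier CLT even for the number of leaves in the hypercube or in a general cubic graph.

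In this paper we prove a CLT that needs no assumption on the geometry, degrees or edge weights of the graph. Its rate of convergence is optimal up to a logarithmic factor.

Let $G$ be a connected simple graph on $[n]=\{1,\dots,n\}$ with positive edge weights $c_e$. Let $\T$ be a spanning tree of $G$ chosen with probability proportional to the product of its edge weights. If weights are not mentioned, they all equal $1$. Put
\[
 \lambda_v:=\E[\deg_{\T}v],\qquad \Delta:=\max_{v}\lambda_v .
\]
For a random variable $X$, let $\dK[X]$ be the Kolmogorov distance between its law and the normal law with the same mean and variance.

A \emph{pattern} $(H,\kappa)$ is a finite tree $H$ with a label $\kappa_a\in\{1,2,\dots\}\cup\{*\}$ at each vertex $a$. For a forest $T$, let $N_{H,\kappa}(T)$ be the number of injective homomorphisms $\varphi:H\to T$ such that $\deg_T\varphi(a)=\kappa_a$ whenever $\kappa_a\ne*$. A \emph{local parameter} is a fixed finite real linear combination of such counts. It is \emph{closed} if the label $*$ is not used. For example, the number $L(T)$ of leaves is closed, whereas the number of paths on three vertices is local but not closed.

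\begin{thm}\label{T:main}
For every local parameter $F$ there is a constant $C$ with the following property. Let $G$ be any connected weighted graph on $n\ge3$ vertices with $\sigma^2:=\Var[F(\T)]>0$.
\begin{itemize}
\item[(a)] If $F$ is closed, then $\dK[F(\T)]\le C(\log n)^C/\sigma$.
\item[(b)] In general, $\dK[F(\T)]\le C(\Delta\log n)^C/\sigma$.
\end{itemize}
\end{thm}

\begin{remark}
An integer-valued variable with $\sigma\ge1$ has an atom of mass $\Omega(1/\sigma)$, so only the logarithm in (a) can be improved. In (b), we have $\Delta<2$ for every vertex-transitive graph. Some dependence on $\Delta$ is necessary. If $G$ is a triangle with $n-3$ pendant vertices at one corner, then the number of three-vertex paths in $\T$ has variance of order $n^2$ but takes only two values.
\end{remark}

Our second result identifies the variance in regular graphs of growing degree, and allows parameters of unbounded range. Let $\T_\infty$ be the one-way infinite path starting at a root $o$, with an independent Poisson$(1)$ Galton--Watson tree rooted at each of its vertices. This is the local limit found in~\cite{NP}.

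Let $F$ be an isomorphism-invariant real function on finite forests, and write $\nabla_eF(T):=F(T)-F(T-e)$. For a vertex $v$ of a locally finite tree $T$ and $r\ge1$, define
\[
 \osc_r(T,v):=\sup|\nabla_eF(T')-\nabla_eF(T'')|.
\]
The supremum is over edges $e$ at $v$ and finite trees $T',T''$ in which the ball of radius $r$ around $v$ is the same as in $T$. We call $F$ \emph{stable} if
\begin{itemize}
\item[(i)] $F$ is additive over components;
\item[(ii)] $|\nabla_eF(T)|\le\alpha$ for some constant $\alpha$ and all $T$ and $e$;
\item[(iii)] $\osc_r(\T_\infty,o)\to0$ almost surely as $r\to\infty$.
\end{itemize}
Conditions (ii) and (iii) play the roles of the Lipschitz and superposability conditions of~\cite{ISZ}. Condition (iii) is modelled on stabilisation in geometric probability~\cite{PY}. Every closed local parameter is stable, since its copies involve only vertices of bounded degree.

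\begin{thm}\label{T:univ}
For every stable parameter $F$ there is $\sigma_F\ge0$ such that, for any sequence of connected $d$-regular graphs with $d\to\infty$,
\[
 \Var[F(\T)]=(\sigma_F^2+o(1))\,n
 \qquad\text{and}\qquad
 \frac{F(\T)-\E[F(\T)]}{\sqrt n}\longrightarrow \mathcal N(0,\sigma_F^2)
\]
in distribution.
\end{thm}

The degree may grow arbitrarily slowly, and no expansion is assumed. Since $K_n$ is allowed, $\sigma_F$ is the constant for uniform labelled trees. Stable parameters form a vector space, so joint convergence follows as well.

For bounded degrees, the method gives a sharper result that is not specific to trees.

\begin{thm}\label{T:LY}
For $r\in(0,1]$ and $k\ge1$ there are $\rho,C>0$ with the following property. Let $X$ be a random element of $\{0,1\}^{\mathcal E}$, where $\mathcal E$ is finite, and assume that
\[
 \E\Bigl[\prod_{e\in\mathcal E}z_e^{X_e}\Bigr]\ne0\qquad\text{whenever $|z_e-1|<r$ for all $e$.}
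\]
Let $F=f_1+\dots+f_m$, where $m\ge2$ and each $f_i:\{0,1\}^{\mathcal E}\to[-1,1]$ depends on at most $k$ coordinates. Suppose that each coordinate is used by at most $k$ of the $f_i$. Then $\E[e^{tF(X)}]\ne0$ for all complex $|t|<\rho$. Moreover, if $\sigma^2:=\Var[F(X)]>0$, then
\[
 \dK[F(X)]\le C\min\Bigl\{\frac{\log m}{\sigma},\ \frac{m}{\sigma^3}\Bigr\}.
\]
\end{thm}

The assumption holds with $r=1$ for every strongly Rayleigh measure, and hence for random spanning trees and all Hermitian determinantal measures~\cite{BBL}. Indeed, such a measure is a marginal of a homogeneous strongly Rayleigh measure \cite[Theorem~4.2]{BBL}. By rotation, the generating polynomial of the latter has no zeros with all coordinates in the right half-plane.

We illustrate the three theorems with the number of leaves.

\begin{cor}\label{c:leaves}
Uniformly over connected $d$-regular graphs with $3\le d\le n-1$, as $n\to\infty$,
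\[
 \dK[L(\T)]\le n^{-1/2}(\log n)^{O(1)}.
\]
If $d$ is bounded, then $\dK[L(\T)]=O(n^{-1/2})$. If $d\to\infty$, then $\Var[L(\T)]\sim(e-2)n/e^2$.
\end{cor}

\begin{proof}
For $K_n$, the Pr\"ufer code shows that $L(\T)$ is the number of empty cells when $n-2$ balls are thrown into $n$ cells. Hence $\sigma_L^2=e^{-1}-2e^{-2}$ in Theorem~\ref{T:univ}. In particular, the variance is at least $\sigma_L^2n/2$ once $d$ exceeds an absolute constant. For each of the remaining values of $d$, it is $\Omega(n)$ by Lemma~\ref{l:leaves} below. Now apply Theorem~\ref{T:main}(a), or Theorem~\ref{T:LY} when $d$ is bounded.
\end{proof}

\begin{remark}
Theorems~\ref{T:main} and~\ref{T:univ} concern fixed isomorphism-invariant parameters. On $K_n$, the criterion of~\cite{ISZ} also allows dependence on the labels and on $n$, and it covers the number of automorphisms. We do not extend those features to general graphs.
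\end{remark}

The paper is organised as follows. Section~\ref{S:appl} treats pattern counts and the matching number. Section~\ref{S:leaves} gives the variance bound used in Corollary~\ref{c:leaves}. Section~\ref{S:tools} contains the analytic tools and the proof of Theorem~\ref{T:LY}. The main tool, Lemma~\ref{l:contr}, lets us apply any number of linear functionals to a zero-free function, one block of variables at a time, with no loss in the constants. In Section~\ref{S:gen} we approximate $\E[e^{tF(\T)}]$ by applying one such functional per vertex to the spanning tree polynomial, and so prove Theorem~\ref{T:main}. Theorem~\ref{T:univ} is proved in Section~\ref{S:univ}.

\section{Pattern counts and matchings}\label{S:appl}

The patterns of Chyzak, Drmota, Klausner and Kok~\cite{CDKK} are trees whose internal vertices must keep their degrees in $T$. Deleting the leaves and recording the degrees of the other vertices turns such a pattern into a closed one, and changes the count by a constant factor. So Theorem~\ref{T:main}(a) applies to these counts in every weighted graph. The patterns of~\cite{ISZ}, in which any set of vertices may be left unconstrained, fall under Theorem~\ref{T:main}(b). For regular graphs of growing degree we can remove the assumption on the variance.

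\begin{thm}
Let $(H,\kappa)$ be a closed pattern with $\kappa_a\ge\deg_Ha$ for all $a$, where at least one inequality is strict. For connected $d$-regular graphs with $d\to\infty$, the variance of $N_{H,\kappa}(\T)$ is asymptotic to its value for $K_n$, and
\[
 \dK[N_{H,\kappa}(\T)]\le n^{-1/2}(\log n)^{O(1)}.
\]
\end{thm}

\begin{proof}
Attach $\kappa_a-\deg_Ha$ unconstrained pendant vertices to each $a$. Up to a constant factor, $N_{H,\kappa}$ becomes a pattern count in the sense of~\cite{ISZ}, with both constrained and unconstrained vertices. By \cite[Lemma~2.4]{ISZ}, such a count has variance $\Theta(n)$ for $K_n$. Thus $\sigma_F>0$ in Theorem~\ref{T:univ}, and Theorem~\ref{T:main}(a) gives the rate.
\end{proof}

Next, let $\mu(T)$ be the size of a maximum matching in $T$. The independence number of a tree is $n-\mu(T)$, and Pittel~\cite{Pittel} proved that it is asymptotically normal with linear variance for uniform labelled trees. This parameter is not local.

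\begin{thm}
For connected $d$-regular graphs with $d\to\infty$, the variable $(\mu(\T)-\E[\mu(\T)])/\sqrt n$ has the same normal limit as for $K_n$.
\end{thm}

\begin{proof}
We check that $\mu$ is stable. Conditions (i) and (ii) are clear. Call a finite rooted tree \emph{tight} if all of its maximum matchings cover the root. A rooted tree is tight if and only if the subtree at some child of the root is not tight. Also, $\nabla_e\mu(T)=1$ if neither component of $T-e$, rooted at its end of $e$, is tight. Otherwise $\nabla_e\mu(T)=0$.

Almost surely, some vertex $v\ne o$ on the infinite path of $\T_\infty$ has a child that is a leaf. The subtree at $v$ is then tight whatever else it contains, and only finitely many vertices lie outside this subtree. Hence $\osc_r(\T_\infty,o)=0$ for all large $r$.
\end{proof}

\section{Number of leaves}\label{S:leaves}

Here we bound the variance of $L(\T)$ when the degrees are bounded. We use the perturbation $S_i^{jk}T:=T-ij+ik$ of~\cite{ISZ}. Reattachment of leaves was also used by Bitonti, Michel and Scott~\cite{BMS} to prove anticoncentration in graphs of large minimum degree.

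\begin{lemma}\label{l:leaves}
For every $d\ge3$ there is $c>0$ such that $\Var[L(\T)]\ge cn$ for every connected graph on $n>d+1$ vertices with all degrees in $[3,d]$.
\end{lemma}

\begin{proof}
Implicit constants depend on $d$. Let $ij\in T$ and $ik\in G\setminus T$. If $i$ is a leaf or $jk\in T$, then $S_i^{jk}T$ is a spanning tree, and
\[
 L(S_i^{jk}T)-L(T)=\one[\deg_Tj=2]-\one[\deg_Tk=1].
\]
If, in addition, this difference is not zero, we call $(i,j,k)$ a \emph{switch} of $T$. In that case $(i,k,j)$ is a switch of $S_i^{jk}T$.

Each path $jik$ of $G$ therefore defines an involution on spanning trees, which performs the switch $(i,j,k)$ or $(i,k,j)$ if one is available. Involutions of vertex-disjoint paths commute, and do not change each other's availability or effect on $L$. The orbits of a family of disjoint paths are thus cubes, on which $L$ is affine with slopes $\pm1$. Conditioning on the orbit shows that $4\Var[L(\T)]$ is at least the expected number of available switches in the family. The three-vertex paths of $G$ can be split into $O(1)$ such families. So it suffices to show that $\T$ has $\Omega(n)$ switches in expectation.

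Call a non-leaf a \emph{twig} if it has exactly one non-leaf neighbour in $T$. We show that each of the following configurations leads to a switch after changing $T$ within a bounded distance in $G$.

\emph{(A) Two leaves $x,y$ that are adjacent in $G$.} Write $u'$ for the tree neighbour of a leaf $u$. If $\deg_Tx'\ne2$, then $(x,x',y)$ is a switch. Otherwise, take a $G$-neighbour $z\notin\{x',y\}$ of $x$. If $z$ is not a leaf, then $(x,x',z)$ is a switch. If $z$ is a leaf and $\deg_Tz'\ne2$, then $(z,z',x)$ is a switch. In the remaining case $z'\ne y'$, since $n>3$, and $(z,z',x)$ is a switch of $S_y^{y'x}T$.

\emph{(B) A twig $y$.} By (A), we may assume that no leaf attached to $y$ is adjacent in $G$ to a leaf. Reattach each of these leaves to another of its $G$-neighbours. They remain leaves and $y$ becomes a leaf, so we reach (A).

\emph{(C) A path $u_{-3}\cdots u_3$ of non-leaves, each with exactly two non-leaf neighbours.} For $|i|\le1$, choose a $G$-neighbour $w_i\notin\{u_{i-1},u_{i+1}\}$ of $u_i$.

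Suppose first that some $w_i$ is not a leaf. By symmetry, the tree path from $u_i$ to $w_i$ starts with $u_iu_{i+1}u_{i+2}$. Let $T':=T+u_iw_i-u_{i+1}u_{i+2}$. If $\deg_Tu_{i+1}>2$, then $u_{i+1}$ is a twig of $T'$. If $\deg_Tu_{i+1}=2$ and $w_i=u_{i+2}$, then $(u_{i+2},u_{i+1},u_i)$ is a switch of $T$. Otherwise, $u_{i+1}$ is a leaf of $T'$ and $u_{i+2}$ is a leaf or a twig of $T'$, so (A) or (B) applies.

Now suppose that $w_{-1},w_0,w_1$ are leaves. If $w_0u_1\in G$, attach $w_0$ to $u_1$, after which $(u_0,u_1,w_0)$ is a switch. The case $w_0u_{-1}\in G$ is symmetric. Otherwise $w_0\ne w_{\pm1}$, and $w_0$ has a $G$-neighbour $w\notin\{u_{-1},u_0,u_1\}$. By (A), we may assume that $w$ is not a leaf. By symmetry, the tree path from $u_0$ to $w$ starts with $u_0u_1u_2$. Attach $w_0$ to $w$ and $w_1$ to $u_1$, then add $u_0w_0$ and delete $u_1u_2$. In the resulting tree, $u_1$ is a twig.

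It remains to count. The non-leaves of $T$ form a tree on $m\ge n/(d+1)>1$ vertices, whose leaves are the twigs. If there are $t$ twigs, then the degrees other than $2$ in this tree add up to at most $4t$. So at least $m-16t$ vertices are centres of configurations (C). Thus every $T$ has at least $m/17$ vertices at which (B) or (C) applies. Each pair consisting of a tree and a switch arises in this way from $O(1)$ pairs consisting of a tree and a vertex. Hence the average number of switches is $\Omega(n)$.
\end{proof}

\section{Tools from complex analysis}\label{S:tools}

We write $\|\nu\|$ for the total variation of a complex measure $\nu$.

\subsection{A contraction lemma}

Let $D\subset\C^p$ be a domain containing $0$, and let $K\subset D$ be compact. We call $\Gamma\ge1$ a \emph{Harnack constant} if $|f(x)|\le\Gamma|f(0)|$ for all $x\in K$ and all holomorphic $f$ on $D$ with $\re f>0$. By the Schwarz lemma, we can take $\Gamma=3$ when $D$ is a disc centred at $0$ and $K$ is the concentric disc of half the radius. The same holds for polydiscs, by restricting to complex lines.

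Let $U$ be a finite set. A holomorphic function $\Phi$ of $\xi=(\xi_v)_{v\in U}\in D^U$ is \emph{$M$-balanced} if it has no zeros and
\[
 |\Phi(\xi)|\le M\,\bigl|\Phi(\xi)|_{\xi_v=0}\bigr|\qquad\text{for all $\xi\in D^U$ and $v\in U$.}
\]

\begin{lemma}\label{l:contr}
Let $\Phi$ be $M$-balanced and let $\Gamma$ be a Harnack constant. For $v\in U$, let $\Lambda_v$ act on the variable $\xi_v$ by
\[
 \Lambda_vf=f(0)+\int_Kf\,d\mu_v,\qquad\text{where}\quad\|\mu_v\|<\frac1{M\Gamma}.
\]
Put $\Lambda:=\prod_{v\in U}\Lambda_v$. Then $\Lambda\Phi\ne0$. Furthermore, if $\Psi$ is holomorphic and $|\Psi|\le\gamma|\Phi|$ on $D^U$, then $|\Lambda\Psi|\le\gamma|\Lambda\Phi|$.
\end{lemma}

\begin{proof}
First let $U=\{v\}$. For any complex $\beta$ with $|\beta|>\gamma$, the function $f:=1-\Psi/(\beta\Phi)$ has positive real part. Therefore $|\Phi f|\le M\Gamma|\Phi(0)f(0)|$ on $K$, and so
\[
 \Lambda_v\Phi-\beta^{-1}\Lambda_v\Psi=\Lambda_v(\Phi f)\ne0 .
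\]
Taking $\Psi=0$ gives $\Lambda_v\Phi\ne0$. For general $\Psi$, we see that $\Lambda_v\Psi/\Lambda_v\Phi$ differs from every $\beta$ with $|\beta|>\gamma$, as required.

Now let $U$ be arbitrary. We apply the above to one variable $\xi_v$, keeping the others fixed. The function $\Lambda_v\Phi$ is holomorphic and zero-free on $D^{U\setminus\{v\}}$, and $|\Lambda_v\Psi|\le\gamma|\Lambda_v\Phi|$. For $u\ne v$, apply the one-variable case once more, with $(\Phi|_{\xi_u=0},\Phi,M)$ in place of $(\Phi,\Psi,\gamma)$. This shows that $\Lambda_v\Phi$ is $M$-balanced with the same $M$. The lemma follows by induction on $|U|$.
\end{proof}

Eliminating variables one at a time while preserving a zero-free region is the strategy of Asano~\cite{Asano} and of Lieb and Sokal~\cite{LS}. The use of the Schwarz lemma to absorb complex weights is reminiscent of Rugh's complex cones~\cite{Rugh}. The point of Lemma~\ref{l:contr} is that it needs no bound on the degree of $\Phi$ and no decay of the dependence between variables.

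\subsection{From a zero-free disc to normal approximation}

The next lemma is a variant of a theorem of Michelen and Sahasrabudhe~\cite{MS}, in which only an approximation of the moment generating function is zero-free. The proof adapts the reflection argument of~\cite{MS} and of Eremenko and Fryntov~\cite{EF}.

\begin{lemma}\label{l:normal}
Let $N\ge10$ and $1/N\le\rho\le1$. Let $X$ be a real random variable with $|X|\le N$ and variance $\sigma^2>0$. Suppose that $Z$ is holomorphic and zero-free in $|t|<\rho$, is real for real $t$, and satisfies $Z(0)=1$ and
\begin{equation}\label{eq:approx}
 |Z(t)-\E[e^{tX}]|\le N^{-4}\,\E[e^{X\re t}].
\end{equation}
Then $\dK[X]=O\bigl(\log N/(\rho\sigma)\bigr)$, with an absolute implicit constant.
\end{lemma}

\begin{proof}
Multiplying $Z$ by $e^{-t\E[X]}$, we may assume that $\E[X]=0$ and $|X|\le2N$. Then $\log|Z|\le2N+1$, so the Borel--Carath\'eodory inequality gives $|\log Z|\le6N$ for $|t|\le\rho/2$. Put
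\[
 a:=\log(100N),\qquad\varepsilon:=\frac{\rho}{2(a+3)},\qquad\psi(t):=\log Z(\varepsilon t),\qquad u:=\re\psi.
\]
We must show that $\dK[X]=O(1/(\varepsilon\sigma))$, so assume $\varepsilon\sigma\ge1$. Cauchy's estimates give $|\psi'|,|\psi''|\le12N$ for $|t|\le a+2$. By~\eqref{eq:approx}, we have $u(x+2i)\le u(x)+1$ for real $|x|\le a$.

On the rectangle $|x|\le a$, $0\le y\le1$, consider the harmonic function
\[
 u(x+iy)-u(x+i(2-y))+(1-y)+\cosh x\,\sin(1-y).
\]
It vanishes on the top side and is non-negative on the bottom side. It is also non-negative on the vertical sides, because $\cosh a\ge50N$. Hence it is non-negative inside. Dividing by $1-y$ and letting $y\to1$, we get $\im\psi'(x+i)\ge-\cosh x$.

It follows that $p(t):=\psi'(t)+2\sinh t$ has non-negative imaginary part on the boundary of the rectangle, and therefore inside it. On the vertical sides we used $|\im\psi'|\le12Ny$. The Taylor coefficients $p_j$ of $p$ are real, and for $j\ge1$,
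\[
 p_j=\frac2\pi\int_0^\pi\im p(e^{i\theta})\sin j\theta\,d\theta .
\]
Since $|\sin j\theta|\le j\sin\theta$, we obtain $|p_j|\le jp_1=j(\psi''(0)+2)$.

By~\eqref{eq:approx} and Cauchy's estimates in $|t|<1/N$, we have $Z'(0)=O(N^{-3})$ and $Z''(0)=\sigma^2+O(N^{-2})$. Thus $p_1=O(\varepsilon^2\sigma^2)$, and $\psi'''=O(\varepsilon^2\sigma^2)$ for $|t|\le1/2$. For real $|t|\le\varepsilon/2$, this gives
\begin{equation}\label{eq:cubic}
 \log Z(it)=-\tfrac12\sigma^2t^2+O\bigl(N^{-2}|t|+\sigma^2|t|^3/\varepsilon\bigr).
\end{equation}
Also $Z(it)-\E[e^{itX}]=O(N^{-3}|t|)$. This follows from the Schwarz lemma if $|t|<1/N$, and directly from~\eqref{eq:approx} otherwise. Hence, for a small absolute $c>0$ and $|t|\le c\varepsilon$,
\[
 \bigl|\E[e^{itX}]-e^{-\sigma^2t^2/2}\bigr|=O\bigl(N^{-2}|t|+\varepsilon^{-1}\sigma^2|t|^3e^{-\sigma^2t^2/4}\bigr).
\]
Esseen's smoothing inequality \cite[Section~XVI.3]{Feller} now yields
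\[
 \dK[X]=O\biggl(\int_{-c\varepsilon}^{c\varepsilon}\frac{|\E[e^{itX}]-e^{-\sigma^2t^2/2}|}{|t|}\,dt+\frac1{\varepsilon\sigma}\biggr)=O\Bigl(N^{-2}+\frac1{\varepsilon\sigma}\Bigr).
\]
As $\sigma\le N$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:LY}]
Implicit constants depend on $r$ and $k$. Let $S_i$ be the set of coordinates used by $f_i$. Let $D$ be the polydisc of radius $r/(4k)$ in $\C^k$, and $K$ the closed polydisc of half that radius. For $\xi_i\in D$, index $|S_i|$ of the coordinates by $S_i$ and ignore the rest. Define
\[
 \Phi(\xi):=\E\Bigl[\prod_ez_e^{X_e}\Bigr],\qquad z_e:=\exp\Bigl(\sum_{i:\,e\in S_i}\xi_{i,e}\Bigr),
\]
so that $|z_e-1|\le r/2$. The generating polynomial is affine in each $z_e$ and has no zero in $|z_e-1|<r$. Moving one $z_e$ within $|z_e-1|\le r/2$ therefore changes its modulus by a factor of at most $3$. Thus $\Phi$ is $3^k$-balanced.

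For $|t|\le1$, expand $e^{tf_i(x)}=1+\sum_{S\subseteq S_i}c_{i,S}\prod_{e\in S}x_e$, where $c_{i,S}=O(|t|)$. Let $\Lambda_i$ apply $1+\sum_Sc_{i,S}\prod_{e\in S}\partial/\partial\xi_{i,e}$ and then set $\xi_i=0$. By Cauchy's formula, $\Lambda_i$ has the form in Lemma~\ref{l:contr} with $\|\mu_i\|=O(|t|)$. Hence $\E[e^{tF(X)}]=\Lambda\Phi\ne0$ for $|t|<\rho$, if $\rho$ is small enough.

Lemma~\ref{l:normal} gives the bound $O(\log m/\sigma)$. By the Borel--Carath\'eodory inequality, $\log\E[e^{tF(X)}]=O(m)$ for $|t|\le\rho/2$. So $\sigma^2=O(m)$, and the logarithm of the centred characteristic function is $-\sigma^2t^2/2+O(m|t|^3)$ for $|t|\le\rho/4$. This is~\eqref{eq:cubic}, without the first error term, for $\varepsilon$ of order $\sigma^2/m$. The same smoothing argument gives $O(m/\sigma^3)$.
\end{proof}

\subsection{Mixtures of geometric sequences}

When degrees are unbounded, we replace functions of a degree $x\in\{0,1,\dots\}$ by mixtures of the sequences $z^x$.

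\begin{lemma}\label{l:chi}
There is an absolute constant $C_0\ge1$ such that, for all integers $\ell\ge i\ge1$, there are real signed measures $\omega_i$ and $\omega_*$ with the following properties.
\begin{itemize}
\item[(a)] The measure $\omega_i$ is supported on $[\frac1{4\ell^2},\frac12]$ and $\|\omega_i\|\le C_0(4\ell^2)^i$. The function $\chi_i(x):=\int z^x\,d\omega_i(z)$ equals $\one[x=i]$ for $x=0,\dots,\ell$.
\item[(b)] The measure $\omega_*$ is supported on $[1-\frac1{2\ell},1-\frac1{4\ell^3}]$ and $\|\omega_*\|\le C_0$. The function $\chi_*(x):=\int z^x\,d\omega_*(z)$ equals $1$ for $x=0,\dots,\ell$.
\end{itemize}
In particular, $|\chi_i(x)|\le C_0(4\ell^2)^i2^{-x}$ and $|\chi_*(x)|\le C_0e^{-x/(4\ell^3)}$.
\end{lemma}

\begin{proof}
Let $p$ be a polynomial of degree at most $\ell$. By the maximum principle, $|p(\frac12(u+u^{-1}))|\le|u|^\ell\max_{[-1,1]}|p|$ for $|u|\ge1$. Points within distance $4/\ell^2$ of $[-1,1]$ have $|u|=1+O(1/\ell)$. After rescaling, for any interval $I$ we get $|p(z)|\le C_0\max_I|p|$ at all complex $z$ within distance $2|I|/\ell^2$ of $I$.

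For the interval in (a), this covers the disc $|z|\le1/(4\ell^2)$. So the coefficient of $z^i$ in $p$ has modulus at most $C_0(4\ell^2)^i\max_I|p|$. For the interval in (b), it gives $|p(1)|\le C_0\max_I|p|$. By the Hahn--Banach and Riesz theorems, these two functionals on real polynomials of degree at most $\ell$ are represented by measures with the stated norms.
\end{proof}

\section{Generating functions for tree parameters}\label{S:gen}

\subsection{Complex edge weights}

With Section~\ref{S:univ} in mind, we consider a random multigraph $\X$ that takes finitely many values and uses only edges of $G$. Let $\X_e$ be the multiplicity of $e$. For $\zeta\in\C^{E(G)}$, put
\[
 g(\zeta):=\E\Bigl[\exp\sum_e\zeta_e\X_e\Bigr],\qquad m_e(\zeta):=\frac{\partial\log g}{\partial\zeta_e}.
\]
We call $\X$ \emph{sectorial} if, whenever $\|\im\zeta\|_\infty\le\pi/4$, we have $g(\zeta)\ne0$ and
\begin{equation}\label{eq:sector}
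 |\arg m_e(\zeta)|\le2\|\im\zeta\|_\infty,\qquad|m_e(\zeta)|\le2e^{2\|\re\zeta\|_\infty}\,\E[\X_e]\qquad\text{for all $e$.}
\end{equation}
We always take the branch with $\log g(0)=0$. The next lemma is a quantitative form of the classical half-plane property of spanning trees; see~\cite{COSW}.

\begin{lemma}\label{l:sector}
The tree $\T$ is sectorial. Moreover, $\E[z^{\deg_{\T}v}]\le e^{(z-1)\lambda_v}$ for all $z>0$.
\end{lemma}

\begin{proof}
Let $b_e\in\mathbb R^{n-1}$ be a signed incidence vector of $e$ with the last coordinate removed, and let $\Lap_\zeta:=\sum_ec_ee^{\zeta_e}b_eb_e^{\top}$. By the matrix-tree theorem, $g(\zeta)=\det\Lap_\zeta/\det\Lap_0$. Write $\theta=\|\im\zeta\|_\infty\le\pi/4$ and $R=\|\re\zeta\|_\infty$. For a complex vector $x\ne0$, the number $x^*\Lap_\zeta x=\sum_ec_ee^{\zeta_e}|b_e^\top x|^2$ satisfies
\[
 |\arg(x^*\Lap_\zeta x)|\le\theta,\qquad|x^*\Lap_\zeta x|\ge\tfrac12e^{-R}\,x^*\Lap_0x>0.
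\]
Hence $\Lap_\zeta$ is invertible.

Take $x=\Lap_\zeta^{-1}b_e$. Then $m_e=c_ee^{\zeta_e}b_e^\top x$, and $b_e^\top x$ is the complex conjugate of $x^*\Lap_\zeta x$. This proves the first bound in~\eqref{eq:sector}. By the Cauchy--Schwarz inequality,
\[
 |b_e^\top x|^2\le(b_e^\top\Lap_0^{-1}b_e)(x^*\Lap_0x)\le2e^R(b_e^\top\Lap_0^{-1}b_e)\,|b_e^\top x|.
\]
Since $c_eb_e^\top\Lap_0^{-1}b_e=m_e(0)=\Prob(e\in\T)$, the second bound follows.

Finally, $\E[z^{\deg_{\T}v}]=\det(I+(z-1)A)$, where $A=\Lap_0^{-1/2}\bigl(\sum_{e\ni v}c_eb_eb_e^\top\bigr)\Lap_0^{-1/2}$. This matrix has eigenvalues in $[0,1]$ and trace $\lambda_v$, which gives the last claim.
\end{proof}

\subsection{Homomorphism sums}

Fix a forest $\mathcal H$ on $[h]$ and a number $\beta_H\in[-1,1]$ for each component $H$. Let $X$ be a loopless multigraph on $[n]$, let $U\subseteq[n]$, and let $f=(f_1,\dots,f_h)$ be real functions on the non-negative integers. Define
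\begin{equation}\label{eq:hom}
 F_{f,U}(X):=\sum_H\beta_H\sum_{\varphi:V(H)\to U}\ \prod_{ab\in E(H)}X_{\varphi(a)\varphi(b)}\prod_{a\in V(H)}f_a(\deg_X\varphi(a)).
\end{equation}

\begin{lemma}\label{l:hom}
After multiplication by a positive constant, every local parameter agrees on forests with some $F_{f,[n]}$. Here $\mathcal H$, $\beta$ and $f$ do not depend on $n$, and each $f_a$ is either the indicator of a positive integer $\kappa_a$ or the constant $1$. If the parameter is closed, the constant does not occur.
\end{lemma}

\begin{proof}
A homomorphism from a pattern to a forest factors uniquely as a quotient map onto a tree followed by an injective homomorphism. The quotient inherits the degree constraints, and contributes nothing if they conflict. So the number of all homomorphisms is $N_{H,\kappa}$ plus a sum of counts of smaller patterns. These are closed if $(H,\kappa)$ is closed. Now use induction on the size of the pattern.
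\end{proof}

Introduce variables $\tau_{v,a}$ for $v\in U$ and $a\in[h]$. Also introduce $y_{v,ab}$ for $v\in U$ and ordered pairs $(a,b)$ adjacent in $\mathcal H$. Put
\begin{align*}
 P_X(\tau)&:=\sum_H\sum_{\varphi:V(H)\to U}\ \prod_{ab\in E(H)}X_{\varphi(a)\varphi(b)}\prod_{a\in V(H)}\tau_{\varphi(a),a},\\
 Q_X(y)&:=\sum_{\{u,v\}\subseteq U}X_{uv}\sum_{(a,b)}y_{u,ab}\,y_{v,ba}.
\end{align*}
We use standard multi-index notation. For $j=(j_a)_{a\in[h]}$, let $\hat j$ be the multi-index with $\hat j_{ab}=j_a$. For a family $\jj=(j_v)_{v\in U}$ of multi-indices, let $\hat\jj=(\hat j_v)_{v\in U}$. Part (a) of the next lemma replaces $P_X$ by $Q_X$, which is linear in $X$.

\begin{lemma}\label{l:PQ}
\begin{itemize}
\item[(a)] For every $\jj$, we have $\partial_\tau^{\jj}e^{P_X}(0)=\partial_y^{\hat\jj}e^{Q_X}(0)$.
\item[(b)] Suppose that $|\tau_{v,a}|\le(\deg_Xv+1)^{-h}$ for all $v,a$. Then the terms of $P_X$ containing any given variable have total modulus at most $1$.
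\end{itemize}
\end{lemma}

\begin{proof}
Place $j_{v,a}$ distinguishable tokens of type $a$ at each $v\in U$. The left side of (a) counts partitions of the tokens into copies of components of $\mathcal H$, where a copy of $H$ uses one token of each type in $V(H)$. The right side counts choices, for every edge $ab$ of $\mathcal H$, of a perfect matching between the tokens of types $a$ and $b$. In both counts, a link between tokens at $u$ and $v$ has weight $X_{uv}$. The union of the matchings is a covering graph of $\mathcal H$. Since $\mathcal H$ is a forest, this is a disjoint union of copies of its components. So the two counts agree.

For (b), let the variable be $\tau_{v,a}$, and root the component of $a$ at $a$. We sum over $\varphi$ from the leaves towards the root. A vertex mapped to $u$ has fewer than $h$ children, and each child has at most $\deg_Xu$ possible images, counted with multiplicity. The factor $(\deg_Xu+1)^{-h}$ compensates for these choices.
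\end{proof}

For complex $|t|\le1$, choose $s=(s_1,\dots,s_h)$ with $|s_a|\le|t|^{1/h}$ and $\prod_{a\in V(H)}s_a=\beta_Ht$ for every $H$. Then $tF_{f,U}(X)$ is the value of $P_X$ at $\tau_{v,a}=s_af_a(\deg_Xv)$. For a family $q=(q_j)$ of real functions indexed by multi-indices, define
\begin{equation}\label{eq:W}
 W_X(t):=\sum_{\jj}\frac{\partial_\tau^{\jj}e^{P_X}(0)}{\jj!}\prod_{v\in U}s^{j_v}q_{j_v}(\deg_Xv).
\end{equation}
The choice $q_j=f^j:=\prod_af_a^{j_a}$ gives $W_X(t)=e^{tF_{f,U}(X)}$. We will use approximations of this choice. Call $q$ \emph{$B$-admissible} if $q_0=1$, $q_j=0$ for $|j|>B$, and for all other $j$,
\[
 q_j(x)=\int z^x\,d\nu_j(z),
\]
where $\nu_j$ is a real signed measure on $[1/B,1]$ with $\|\nu_j\|\le B^{|j|}$.

In a non-zero term of~\eqref{eq:W}, all types in a component $H$ have the same number $n_H$ of tokens, so $\prod_vs^{j_v}=\prod_H(\beta_Ht)^{n_H}$. Thus, for admissible $q$, the function $W_X$ is a real polynomial in $t$ that does not depend on the choice of $s$. Also $W_X(0)=1$.

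\subsection{A zero-free disc}

\begin{lemma}\label{l:key}
There is $C_1=C_1(h)$ such that the following holds for all $B\ge3$, all $B$-admissible $q$, and all $|t|\le B^{-C_1}$.
\begin{itemize}
\item[(a)] If $\X$ is sectorial and $\E[\deg_{\X}v]\le B$ for all $v\in U$, then $Z(t):=\E[W_{\X}(t)]\ne0$.
\item[(b)] If $\X_0$ and $\X_1$ both satisfy these assumptions, then the corresponding functions satisfy
\[
 \bigl|\log|Z_1(t)/Z_0(t)|\bigr|\le\gamma:=\sup|\log g_1(\zeta)-\log g_0(\zeta)|,
\]
where the supremum is over $\|\re\zeta\|_\infty\le5\log B$ and $\|\im\zeta\|_\infty\le\pi/8$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:contr}. Let $r:=B^{-11}/h$, and consider the convex domain
\[
 D':=\bigl\{w\in\C:\ -\log B-1<\re w<r-|\im w|,\ \ |\im w|<\tfrac18\bigr\},
\]
which has a corner at $r$. The variable at a vertex $v\in U$ is $\xi_v=(w_v,y_v)$, where $y_v=(y_{v,ab})$. Let
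\[
 D:=D'\times\{\|y\|_\infty<r\},\qquad K:=[-\log B,0]\times\{\|y\|_\infty\le r/2\}.
\]
Set $\xi_v=0$ for $v\notin U$, and define $\Phi(\xi):=g(\zeta)$, where
\[
 \zeta_{uv}:=w_u+w_v+\sum_{(a,b)}y_{u,ab}\,y_{v,ba}.
\]
The last sum has modulus at most $2hr^2\le r$. So $\|\re\zeta\|_\infty\le5\log B$ and $\|\im\zeta\|_\infty\le\pi/8$ on the closure of $D^U$. In particular, $\Phi$ has no zeros. Note that
\begin{equation}\label{eq:Phi}
 \Phi(\xi)=\E\Bigl[e^{Q_{\X}(y)}\prod_{v\in U}e^{w_v\deg_{\X}v}\Bigr].
\end{equation}

\emph{The function $\Phi$ is $e^4$-balanced.} By~\eqref{eq:sector}, we have $\sum_{e\ni v}|m_e|\le2B^{11}$ for $v\in U$. First move $\xi_v$ along a segment from $0$ to $(r,y_v)$. Each $\zeta_e$ with $e\ni v$ moves by at most $2r$, so $\log|\Phi|$ changes by at most $4$. Then move along a segment from $(r,y_v)$ to $(w_v,y_v)$. The derivative of $\log\Phi$ on this segment is $-(r-w_v)\sum_{e\ni v}m_e$. Both $r-w_v$ and the sum have arguments in $[-\pi/4,\pi/4]$. Hence $|\Phi|$ does not increase on the second segment.

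\emph{There is a Harnack constant $\Gamma=B^{O(1)}$.} Every $x\in[-\log B,0]$ is the centre of a disc in $D'$ of radius $\min\{(r-x)/2,1/8\}$. Starting at $0$ and moving by at most half of this radius at each step, we reach any point of $[-\log B,0]$ in $O(\log B)$ steps. One further step changes the coordinates $y$. Each step costs a factor of at most $3$. Here and below, implicit constants depend only on $h$.

\emph{The functionals.} For $\phi$ holomorphic on $D$, define
\[
 \Lambda_v\phi:=\phi(0)+\sum_{1\le|j|\le B}\frac{s^j}{j!}\int\partial_y^{\hat j}\phi(\log z,0)\,d\nu_j(z).
\]
By~\eqref{eq:Phi} and Lemma~\ref{l:PQ}(a), we have $\Lambda\Phi=Z(t)$. Observe that $|\hat j|\le h|j|$ and $\hat j!\le B^{|\hat j|}$. Cauchy's formula therefore represents the sum over $j$ by a measure $\mu_v$ on $K$ with
\[
 \|\mu_v\|\le\sum_{j\ne0}\Bigl(|t|^{1/h}B\,(2B/r)^h\Bigr)^{|j|}.
\]
There are at most $h^m$ multi-indices with $|j|=m$. So $\|\mu_v\|<1/(e^4\Gamma)$ if $C_1$ is large enough, and Lemma~\ref{l:contr} proves (a).

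For (b), let $\Phi_\alpha:=\exp\bigl((1-\alpha)\log g_0(\zeta)+\alpha\log g_1(\zeta)\bigr)$ for $\alpha\in[0,1]$. Since $|\Phi_\alpha|=|\Phi_0|^{1-\alpha}|\Phi_1|^\alpha$, this function is $e^4$-balanced. Moreover, $|\partial_\alpha\Phi_\alpha|\le\gamma|\Phi_\alpha|$. Lemma~\ref{l:contr} gives $\Lambda\Phi_\alpha\ne0$ and $|\partial_\alpha\Lambda\Phi_\alpha|\le\gamma|\Lambda\Phi_\alpha|$. It remains to integrate over $\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Implicit constants depend only on $F$. We may assume that $n$ is large and $\sigma\ge1$, since otherwise the bounds are trivial. Write $F=F_{f,[n]}$ as in Lemma~\ref{l:hom}, and let $k$ be an upper bound on the integers $\kappa_a$. Put
\[
 J:=\lceil\log^2n\rceil,\qquad
 \ell:=\begin{cases}J^2&\text{in case (a),}\\ \lceil\Delta\rceil J^2&\text{in case (b),}\end{cases}
 \qquad U:=\{v:\lambda_v\le\ell\}.
\]
Take $\chi_i$ and $\chi_*$ from Lemma~\ref{l:chi}. Obtain $\tilde f$ from $f$ by replacing each constant function with $\chi_*$, and let $\tilde F:=F_{\tilde f,U}$.

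We first pass from $F$ to $\tilde F$, using the last claim of Lemma~\ref{l:sector}. In case (a), the two parameters can differ only if some $v\notin U$ has $\deg_{\T}v\le k$. This has probability at most $n2^ke^{-\ell/2}$. In case (b), we have $U=[n]$, and they can differ only if some degree exceeds $\ell$. This has probability at most $n2^{-\ell}e^{\Delta}$. Both parameters are bounded by $n^{O(1)}$. Hence their means, their variances and their values of $\dK$ differ by $e^{-\omega(\log n)}$. Since $\sigma\le n^{O(1)}$, it is enough to prove the theorem for $\tilde F$.

For $j\ne0$, the function $\tilde f^j$ is $\chi_*^{|j|}$, the indicator of some $i\le k$, or zero. For $1\le|j|\le J$, let $q_j$ be $\chi_*^{|j|}$, $\chi_i$ or zero, respectively. Put $q_0=1$, and $q_j=0$ for $|j|>J$. The function $\chi_*^{|j|}$ is represented by a multiplicative convolution power of $\omega_*$. This measure has norm at most $C_0^{|j|}$, and is supported on $[1/2,1]$ because $|j|\le\ell$. We can therefore choose $B=\ell^{O(1)}$ such that $B\ge\ell$, the family $q$ is $B$-admissible, and
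\begin{equation}\label{eq:decay}
 (x+1)^h|\tilde f_a(x)|\le B\qquad\text{for all $a$ and $x$.}
\end{equation}
Let $\rho:=\min\{B^{-C_1},(4hB)^{-h}\}$. By Lemma~\ref{l:key}(a), the polynomial $Z(t):=\E[W_{\T}(t)]$ has no zeros in $|t|<\rho$.

Next we compare $W_T(t)$ with $e^{t\tilde F(T)}$, for $|t|<\rho$ and an arbitrary fixed tree $T$. We claim that, for all integers $x\ge0$,
\begin{equation}\label{eq:error}
 \sum_j|s^j|\,\bigl|q_j(x)-\tilde f^j(x)\bigr|\,(x+1)^{h|j|}\le2^{-J}.
\end{equation}
Since $|s_a|\le1/(4hB)$, the terms with $|j|>J$ contribute at most $\sum_{m>J}4^{-m}\le4^{-J}$ by~\eqref{eq:decay}. The other terms vanish when $x\le\ell$. When $x>\ell\ge J^2$, they contribute at most
\[
 C_0(4x^2)^k\,2^{-x}(x+1)^{h\sqrt x}\le2^{-x/2}\le4^{-J}.
\]
This proves~\eqref{eq:error}.

Write $d_v=\deg_Tv$ and $\tau^*_{v,a}=s_a\tilde f_a(d_v)$, so that $P_T(\tau^*)=t\tilde F(T)$. By~\eqref{eq:W}, $W_T(t)$ is obtained from $e^{P_T}$ by applying at each $v\in U$ the functional that sends $\tau_v^j$ to $s^jq_j(d_v)$. By Cauchy's formula and~\eqref{eq:error}, this functional is the sum of two parts. One is evaluation at $\tau_v^*$. The other is integration against a measure of norm at most $2^{-J}$ on the torus $|\tau_{v,a}|=(d_v+1)^{-h}$.

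The point $\tau^*$ and these tori lie in the polydisc of Lemma~\ref{l:PQ}(b). Within this polydisc, changing the variables at one vertex changes $P_T$ by at most $2h$. Expanding the product of the functionals, we find that
\[
 \bigl|W_T(t)-e^{t\tilde F(T)}\bigr|\le\Bigl((1+e^{2h}2^{-J})^n-1\Bigr)\bigl|e^{t\tilde F(T)}\bigr|=e^{-\omega(\log n)}\,e^{\tilde F(T)\re t}.
\]
Taking expectations, we see that Lemma~\ref{l:normal} applies to $\tilde F(\T)$ with some $N=n^{O(1)}$. Here $1/\rho=\ell^{O(1)}=n^{O(1)}$ because $\Delta<n$. We conclude that $\dK[\tilde F(\T)]\le\ell^{O(1)}/\sigma$, which proves both parts. \qed

\section{The limiting variance does not depend on the graph}\label{S:univ}

In this section $G$ is $d$-regular with unit weights, and asymptotics refer to $d\to\infty$. Let each vertex $v$ independently choose a uniform neighbour $R_v$. Let $\R$ be the multigraph with the $n$ edges $vR_v$. Apart from double edges, this is the $1$-out graph that M\'esz\'aros and Peled~\cite{MP} coupled with $\T$. A coupling with $o(n)$ discrepancies does not control fluctuations of order $\sqrt n$, so we compare the two models by Lemma~\ref{l:key}(b) instead.

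\begin{lemma}\label{l:Poin}
For $\X\in\{\T,\R\}$ and any real function $\Psi$ on multigraphs,
\[
 \Var[\Psi(\X)]\le\E\Bigl[\sum_{e\in\X}(\nabla_e\Psi(\X))^2\Bigr],
\]
where edges are counted with multiplicity.
\end{lemma}

\begin{proof}
For $\R$, this is the Efron--Stein inequality. For $\T$, consider the chain that deletes a uniform edge $\boldsymbol e$ of the tree and then completes the forest to a spanning tree uniformly at random. Its spectral gap is at least $1/(n-1)$, by Anari, Liu, Oveis Gharan and Vinzant \cite[Theorem~1.1]{ALOV}. Its Dirichlet form is $\E\bigl[\Var[\Psi(\T)\mid\T-\boldsymbol e]\bigr]$, which is at most $\E[(\nabla_{\boldsymbol e}\Psi(\T))^2]$.
\end{proof}

Write $g,m_e$ for the functions associated with $\T$, and $\bar g,\bar m_e$ for those associated with $\R$.

\begin{lemma}\label{l:close}
The multigraph $\R$ is sectorial, and $\sum_v|\lambda_v-2|=O(n/d)$. For every fixed $A$, we have $\log g(\zeta)-\log\bar g(\zeta)=o(n)$ uniformly over $\|\re\zeta\|_\infty\le A$ and $\|\im\zeta\|_\infty\le\pi/8$.
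\end{lemma}

\begin{proof}
Let $D_v:=\sum_{e\ni v}e^{\zeta_e}$. Then $\bar g=\prod_v(D_v/d)$. For $e=uv$, we have $\bar m_e=e^{\zeta_e}S$, where $S:=1/D_u+1/D_v$. If $\|\im\zeta\|_\infty\le\pi/4$, then $|\arg D_v|\le\|\im\zeta\|_\infty$ and $|D_v|\ge\frac12de^{-\|\re\zeta\|_\infty}$. This gives~\eqref{eq:sector}.

Now let $\zeta$ be real with $\|\zeta\|_\infty=O(1)$. Consider the function on vertices that equals $1/D_u$ at $u$, equals $-1/D_v$ at $v$, and vanishes elsewhere. Its increment along $e$ is $S$. Its Dirichlet energy for the weights $e^{\zeta}$ is
\[
 S+\frac{2e^{\zeta_e}}{D_uD_v}\le S(1+\bar m_e).
\]
By the Cauchy--Schwarz inequality, $b_e^\top\Lap_\zeta^{-1}b_e\ge S/(1+\bar m_e)$, so $m_e\ge\bar m_e-\bar m_e^2$. We also have $\sum_em_e=n-1$, $\sum_e\bar m_e=n$ and $\bar m_e=O(1/d)$. Therefore
\[
 \sum_e|m_e-\bar m_e|\le2\sum_e\bar m_e^2=O(n/d).
\]
At $\zeta=0$, this gives the claim about $\lambda_v$. By integration, it gives $\log g-\log\bar g=O(n/d)$ for bounded real $\zeta$.

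Finally, take any sequence of graphs and points $\zeta=x+iy$ in the stated range. The functions $s\mapsto n^{-1}(\log g-\log\bar g)(x+sy)$ are holomorphic in $|s|<2$, and are uniformly bounded there by~\eqref{eq:sector}. They tend to $0$ for real $s$. By Vitali's theorem, they also tend to $0$ at $s=i$.
\end{proof}

\begin{lemma}\label{l:closed}
Theorem~\ref{T:univ} holds for closed local parameters.
\end{lemma}

\begin{proof}
It suffices to show that $\Var[F(\T)]/n$ has a limit that does not depend on the sequence of graphs. The convergence in distribution then follows from Theorem~\ref{T:main}(a), or from Chebyshev's inequality if the limit is zero. Write $F=F_{f,[n]}$, where $f_a$ is the indicator of $\kappa_a\le k$. This formula extends $F$ to multigraphs.

For a function $p$ on the non-negative integers, put $\|p\|_h:=\sup_x(x+1)^h|p(x)|$. Deleting an edge affects only those terms of~\eqref{eq:hom} in which $\varphi$ uses one of its ends. By Lemma~\ref{l:PQ}(b) and scaling, for any functions $p=(p_a)$ and any $U$, $X$ and $e$,
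\begin{equation}\label{eq:Lip}
 \text{the component $H$ contributes at most }\ 4h\prod_{a\in V(H)}\|p_a\|_h\ \text{ to }|\nabla_eF_{p,U}(X)|.
\end{equation}

\emph{Step 1: the variance for $\R$.} Let $(R_v')$ be an independent copy of $(R_v)$, and give the vertices independent uniform marks in $[0,1]$. Let $\R^v$ be obtained from $\R$ by using $R'_u$ for all $u$ with a smaller mark than $v$. Let $\partial_vF$ denote the decrease in $F$ when $R_v$ is replaced by $R_v'$. Telescoping in the order of the marks, and exchanging $R_v$ with $R'_v$, gives the standard identity (see~\cite{Chat})
\[
 \Var[F(\R)]=\frac12\sum_v\E\bigl[\partial_vF(\R)\,\partial_vF(\R^v)\bigr].
\]
Form the two-coloured digraph with arcs $u\to R_u$ and $u\to R'_u$. By~\eqref{eq:Lip}, the product inside the expectation is a fixed bounded function of a marked ball of bounded radius around $v$ in this digraph.

Explore this ball from $v$. While $O(1)$ vertices have been seen, each newly revealed out-arc leads to an unseen vertex with probability $1-O(1/d)$. In each colour, each of the $d-O(1)$ unseen neighbours of the current vertex points to it independently, with probability $1/(d-O(1))$. Any other arc into the current vertex is revealed with probability $O(1/d)$. So the ball converges in total variation, uniformly in $G$ and $v$, to a ball in the following marked tree. Every vertex has one out-arc of each colour and an independent Poisson$(1)$ number of new in-arcs of each colour. Hence $\Var[F(\R)]/n$ tends to a limit $\sigma_F^2$ that depends only on $F$.

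\emph{Step 2: smoothing.} Let $U:=\{v:\lambda_v\le3\}$. By Lemma~\ref{l:close}, we have $n-|U|=O(n/d)$. Consider a term of $F-F_{f,U}$ that is non-zero in $X$ or in $X-e$. Its image is a connected set of at most $h$ vertices, all of degree at most $k+1$ in $X$, and it is not contained in $U$. Only $O(n-|U|)$ edges of $X$ meet such sets. By~\eqref{eq:Lip} and Lemma~\ref{l:Poin}, the variance of $F-F_{f,U}$ is $O(n/d)$ in both models.

Fix $\ell\ge k$, put $\tilde f_a:=\chi_{\kappa_a}$, and let $\tilde F:=F_{\tilde f,U}$. By Lemma~\ref{l:chi}, we have $\|\tilde f_a-f_a\|_h\to0$ as $\ell\to\infty$. Replace the functions $f_a$ one at a time and apply~\eqref{eq:Lip}. This gives $|\nabla_e(F_{f,U}-\tilde F)|\le\varepsilon_\ell$, where $\varepsilon_\ell\to0$ as $\ell\to\infty$. So, by Lemma~\ref{l:Poin},
\begin{equation}\label{eq:sd}
 \Bigl|\sqrt{\Var[F(\X)]}-\sqrt{\Var[\tilde F(\X)]}\Bigr|\le(\varepsilon_\ell+o(1))\sqrt n\qquad\text{for }\X\in\{\T,\R\}.
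\end{equation}

\emph{Step 3: comparison.} Let $q_j:=\tilde f^j$ for $|j|\le2h$, and $q_j:=0$ otherwise. Taking multiplicative convolutions of the measures $\omega_i$, we see that $q$ is $B$-admissible for a constant $B=B(F,\ell)\ge3$. The terms of~\eqref{eq:W} of order at most two in $t$ involve at most $2h$ tokens. Thus $W_X(t)$ and $e^{t\tilde F(X)}$ have the same Taylor expansion up to order two. It follows that $(\log Z)''(0)=\Var[\tilde F(\X)]$ in both models.

Every vertex has expected degree $2$ in $\R$, so Lemma~\ref{l:key}(b) applies. Together with Lemma~\ref{l:close}, it shows that the harmonic function $\log|Z_{\T}/Z_{\R}|$ is $o(n)$ on a disc of constant radius. Its second derivatives at $0$ are therefore $o(n)$. Hence $\Var[\tilde F(\T)]-\Var[\tilde F(\R)]=o(n)$. Combining this with~\eqref{eq:sd} and Step~1, and letting $\ell\to\infty$, we get $\Var[F(\T)]/n\to\sigma_F^2$.
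\end{proof}

To pass to stable parameters, we use the theorem of Nachmias and Peres~\cite{NP}. It states that, for connected simple regular graphs with $d\to\infty$, the ball of any fixed radius in $\T$ around a uniform vertex converges in distribution to the corresponding ball around $o$ in $\T_\infty$.

\begin{proof}[Proof of Theorem~\ref{T:univ}]
Subtracting a multiple of the number of vertices, we may assume that $F$ vanishes on a single vertex. Then $|F(S)|\le\alpha|E(S)|$ for every tree $S$.

For a forest $T$ and $0<\varepsilon\le1/2$, obtain $T_\varepsilon$ by deleting each edge independently with probability $\varepsilon$. We write $\Prob_\varepsilon$ and $\E_\varepsilon$ for this randomness alone. For a subtree $S$ of $T$, let $\vol S$ be the sum of the $T$-degrees of its vertices. For an integer $M\ge1$, define
\[
 F_{\varepsilon,M}(T):=\E_\varepsilon\Bigl[\sum_SF(S)\,\one[\vol S\le M]\Bigr],
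\]
where the sum is over the components of $T_\varepsilon$. A subtree $S$ is a component with probability $(1-\varepsilon)^{|E(S)|}\varepsilon^{\vol S-2|E(S)|}$. Hence $F_{\varepsilon,M}$ is a closed local parameter.

Let $e$ be an edge at a vertex $v$ of a finite tree $T$. Let $b_r(T,v)$ be the number of edges in the ball of radius $r$ around $v$. If none of these edges is deleted, then additivity gives $|\nabla_eF(T)-\nabla_eF(T_\varepsilon)|\le\osc_r(T,v)$. In all cases, this difference is at most $2\alpha$.

Couple $(T-e)_\varepsilon$ with $T_\varepsilon-e$, and let $S_e$ be the component of $T_\varepsilon\cup\{e\}$ containing $e$. If $\vol S_e\le M$, then the sums defining $F_{\varepsilon,M}(T)$ and $F_{\varepsilon,M}(T-e)$ differ by exactly $\nabla_eF(T_\varepsilon)$. Otherwise, they differ by at most $4\alpha M$, since only the components at the ends of $e$ are affected. Let $S_v$ be the component of $v$ in $T_\varepsilon$. Then $\Prob_\varepsilon(\vol S_e>M)\le2\Prob_\varepsilon(\vol S_v>M)$. Altogether, $|\nabla_e(F-F_{\varepsilon,M})(T)|$ is at most
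\[
 \eta(T,v):=\osc_r(T,v)+2\alpha\min\{1,\varepsilon b_r(T,v)\}+10\alpha M\,\Prob_\varepsilon(\vol S_v>M).
\]

For fixed $r,\varepsilon,M$, this is a bounded function of a ball of bounded radius around $v$. The edges of a tree can be assigned to their ends injectively. Lemma~\ref{l:Poin} and the local limit therefore give
\[
 \limsup\frac1n\Var[(F-F_{\varepsilon,M})(\T)]\le\E[\eta(\T_\infty,o)^2].
\]
The right side does not depend on the graphs, and we can make it arbitrarily small. First choose $r$ large, using (iii) and bounded convergence. Then choose $\varepsilon$ small. In $\T_\infty$, the component $S_o$ is a path of geometric length with subcritical Poisson Galton--Watson trees attached. So $\vol S_o$ has finite second moment, and $M^2\,\Prob(\vol S_o>M)\to0$. Finally, choose $M$ large.

Thus $(F(\T)-\E[F(\T)])/\sqrt n$ is asymptotically approximated in $L^2$, to any accuracy, by the corresponding variables for closed local parameters. By Lemma~\ref{l:closed}, these have normal limits that do not depend on the graphs. Their limiting standard deviations form a Cauchy sequence. Both assertions follow, with $\sigma_F$ equal to its limit.
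\end{proof}

\end{document}
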